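\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,stmaryrd}

\title{Infinite Types are Generic:\\ A Density Theorem for System F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newenvironment{proof}{\noindent\textsc{Proof}\ }{$\;\; \Box$\medskip}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\rel}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}

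\begin{document}

\maketitle

\begin{abstract}
A type $T$ is generic if polymorphic programs which agree at $T$ agree at all
instances. Longo conjectured that infinite objects in categories of
(effective) sets are generic. Generic types have since been found in game
models, where equality is intensional.

We prove the conjecture for a range of extensional, relationally parametric
models. In System F under observational equivalence, two terms of an arbitrary
type $\forall X.\,A$ which agree at one infinite type agree at every inhabited
type. The same holds in a family of syntax-free, well-pointed models. In one
of these the generic types are exactly the infinite ones, and in another every
type is generic. The proof has two parts:
\begin{itemize}
\item A density theorem for impredicative types. The identity on any inhabited
type is a limit of maps of finite range. In the case of System F these maps
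are definable, and the limit is respected by every context.
\item A transfer principle, which carries equations between polymorphic
programs along such limits.
\end{itemize}
We also show that the conjecture fails for arbitrary modest sets, for higher
kinds, and in the presence of general recursion.
\end{abstract}

\section{Introduction}

John Reynolds summed up the purpose of types in one sentence \cite{Rey83}:
\begin{quotation}
Type structure is a syntactic discipline for enforcing levels of abstraction.
\end{quotation}
A polymorphic program is held to this discipline with respect to its type
parameter. Since it cannot tell which instance it has been given, one may hope
that a single instance reveals everything about it.

Programmers rely on this when they test. If two polymorphic functions on lists
agree on lists of numbers, then they agree on all lists, because numbers can
serve as labels for the elements. At higher types the argument breaks down.
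Consider the type
\begin{equation}\label{example}
\forall X.\, (B \to X) \to (X \to B) \to \Bool .
\end{equation}
At the instance $B$ we may pass two identity functions. If $B = \Nat \to
\Bool$, then by Cantor's argument no pair of inputs at the instance $\Nat$
composes to the identity. So there is no way of labelling the elements of $B$
by numbers. Moreover $B$ can be any type at all, with any nesting of
impredicative quantifiers.

Longo, Milsted and Soloviev \cite{LMS93} studied the principle at issue as a
rule of inference, the \emph{Genericity Rule}:
\[ \frac{t\{T\} = u\{T\} : A[T/X]}{t = u : \forall X.\, A} . \]
They proved it admissible for $\beta\eta$-conversion extended by one axiom on
vacuous quantifiers. The rule fails in any non-trivial well-pointed model with
a one-element type, since the two Booleans agree there. Longo therefore asked
for models in which it holds for \emph{some} types $T$, called
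\emph{generic}, and predicted which types these would be
\cite[Open Problem 2]{Lon95}:
\begin{quotation}
If our intuition about constructivity is correct, infinite objects in
categories of (effective) sets should satisfy this property.
\end{quotation}
Abramsky and Jagadeesan \cite{AJ05} constructed a game model with many generic
types, and Laird \cite{Lai13} later gave one in which all types are generic.
These models distinguish programs by the way they compute. In \cite{AJ05} it
is an infinite \emph{play} which makes a type generic, and genericity is
offered as an intensional alternative to relational parametricity. This leaves
Longo's prediction open for the setting in which he made it, where types are
sets and programs are functions. It also leaves open whether testing at one
instance is sound for the observational equivalence of System F.

We answer both questions. Write $\approx$ for observational equivalence, and
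$[m]$ for the standard type with $m$ elements.

\begin{theorem}\label{intro}
Let $t$ and $u$ be closed terms of System F of type $\forall X.\,A$. Let $T$
be a closed type with infinitely many closed terms up to $\approx$, for
example $\Nat$. The following are equivalent.
\begin{enumerate}
\item $t\{T\} \approx u\{T\}$.
\item $t\{[m]\} \approx u\{[m]\}$ for every $m \geq 1$.
\item $t\{U\} \approx u\{U\}$ for every inhabited closed type $U$.
\end{enumerate}
\end{theorem}
There is no restriction on $A$. Neither the hypothesis that $T$ is infinite
nor the restriction to inhabited $U$ can be dropped. We obtain the following
further results.
\begin{itemize}
\item We prove a \emph{Density Theorem} for all inhabited types of System F,
in the spirit of the theorem of Kleene and Kreisel for finite types. For each
such type $U$ there are definable maps $f_n : U \to U$ of finite range such
that $C f_n = C\, \id$ for all large $n$, whatever the closed term $C : (U \to
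U) \to \Bool$. The type (\ref{example}) shows that a result of this kind is
needed: if some $C$ separated $\id_B$ from all the maps which factor through
$T$, then $T$ would not be generic.

\item We construct syntax-free, well-pointed models $\MM_P$ in which the same
theorems hold. Here $P \subseteq \omega$ indexes a set of distinguished points
present in every type, and $\MM_P$ is parametric for the relations which
respect these points. Thus $\MM_{\varnothing}$ is fully parametric. In
$\MM_{\{0\}}$ a type is generic, with no proviso, if and only if it is
infinite. In $\MM_{\omega}$ the Genericity Rule is valid at every type.

\item We give counterexamples which delimit these results. In particular,
Longo's prediction is false for the category of \emph{all} modest sets. Our
models use only sets whose elements can be told apart by tests.
\end{itemize}

\section{Background}

\subsection{Syntax of System F}
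We use the explicitly typed calculus \cite{GLT89}, with types
\[ A \quad ::= \quad X \; \mid \; A \to B \; \mid \; \forall X.\, A . \]
Type abstraction is written $\Lambda X.\,t$ and type application $t\{B\}$. We
put
\[ [m] = \forall X.\, \underbrace{X \to \cdots \to X}_{m} \to X, \qquad
\Bool = [2], \qquad \Nat = \forall X.\, (X \to X) \to X \to X . \]
By normalization, every closed term of type $[m]$ is $\beta$-equal to exactly
one of the $m$ projections. We identify $\true$ and $\false$ with the numbers
$0$ and $1$.

\subsection{Variance}\label{variance}
Fix a type variable $X$. We write $A(V,W)$ for the result of replacing the
negative occurrences of $X$ in $A$ by $V$, and the positive ones by $W$. For
$a : V' \to V$ and $b : W \to W'$, the term $A(a,b) : A(V,W) \to A(V',W')$ is
defined by
\[ \begin{array}{ll}
X(a,b) = b, & (A \to B)(a,b) = \lambda g.\, B(a,b) \circ g \circ A(b,a), \\
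Y(a,b) = \id \;\; (Y \neq X), \qquad &
(\forall Y.\,A)(a,b) = \lambda z.\, \Lambda Y.\, A(a,b)(z\{Y\}) .
\end{array} \]
Induction on $A$ gives the $\beta\eta$-equations
\begin{equation}\label{functor}
A(\id,\id) = \id, \qquad A(a',b') \circ A(a,b) = A(a \circ a', b' \circ b) .
\end{equation}

\subsection{Notation}
The natural numbers are denoted by $\omega$. A PER is a symmetric and
transitive relation $V$; its domain is $\dom V = \{ r \mid r \mathrel{V} r\}$.
Lattices carry the Scott topology, and $[L \to L']$ is the lattice of
continuous functions. An $\omega$-algebraic lattice has a countable base of
open sets. For such lattices, evaluation $[L \to L'] \times L \to L'$ is
continuous for the product topology.

\section{Tests and Realizers}

\subsection{A Domain of Stacks}
By the inverse limit construction there are $\omega$-algebraic lattices $K$
and $D$ with
\[ D = [K \to \mathcal{P}(\omega)], \qquad K \cong D \times K \]
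(see \cite{Sco72,SR98}). We call the members of $K$ \emph{stacks}, and write
$r \cons k$ for the stack corresponding to $(r,k)$. Application is defined by
\[ (c \cdot r)(k) = c(r \cons k) . \]
It gives an isomorphism $D \cong [D \to D]$. So $D$ is a model of the untyped
$\lambda\beta\eta$-calculus, and a term $t$ of System F has a denotation
$\sem{t}$ in $D$, obtained by erasing its types. For $a \in \omega$, let
$\bar{a} \in D$ be the constant function with value $\{a\}$. Note that
$\bar{a} \cdot r = \bar{a}$. We fix a stack $k_0$.

\subsection{Tested Sets}
A \emph{test} on a set $V$ is a pair $(k,\pi)$ with $k \in K$ and $\pi : V \to
\omega$. Given a set $\TT$ of tests, we say that $r \in D$ \emph{realizes} $v
\in V$, and write $r \Vdash v$, if
\[ r(k) = \{ \pi(v) \} \qquad \mbox{for all } (k,\pi) \in \TT . \]
A \emph{tested set} is a set with a set of tests for which every element has a
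realizer. A function $h$ between tested sets is \emph{tracked} by $c \in D$ if
$r \Vdash v$ implies $c \cdot r \Vdash h(v)$.

\begin{lemma}[Table Lemma]\label{table}
A function $h$ between tested sets which depends only on the values of
finitely many tests is tracked.
\end{lemma}
\begin{proof}
Let the tests be $(k_i,\pi_i)$ for $1 \leq i \leq n$. For each tuple $\vec{a}$
of the form $(\pi_1(v), \ldots, \pi_n(v))$, choose a realizer $s_{\vec{a}}$ of
$h(v)$. The function
\[ r \mapsto \bigsqcup \{ s_{\vec{a}} \mid a_i \in r(k_i) \mbox{ for all } i \} \]
is continuous. If $r \Vdash v$, then the tuple belonging to $v$ is the only
one which contributes to the join.
\end{proof}

\begin{lemma}\label{local}
Let $r \Vdash v$, and let finitely many tests $(k_i,\pi_i)$ be given. Then $r$
has an open neighbourhood $G$ such that, whenever $r' \in G$ and $r' \Vdash
v'$, we have $\pi_i(v') = \pi_i(v)$ for all $i$.
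\end{lemma}
\begin{proof}
Take $G = \{ r' \mid \pi_i(v) \in r'(k_i) \mbox{ for all } i \}$.
\end{proof}

\subsection{Limits of Realizers}
Let $V$ be a tested set, and let $f_n : V \to V$ be a sequence of tracked
functions. We say that $f_n$ \emph{converges locally to the identity} if the
following holds. For every $r \Vdash v$ and every test $(k,\pi)$, there are an
open neighbourhood $W$ of $r \cons k$ and a number $N$ such that
\begin{equation}\label{conv}
\pi'(f_n(v')) = \pi(v)
\end{equation}
whenever $n \geq N$, $r' \Vdash v'$, $(k',\pi')$ is a test, and $r' \cons k'
\in W$.

This condition does not mention the trackers of the $f_n$. Nevertheless they
can be chosen to converge.

\begin{lemma}[Lifting Lemma]\label{lift}
Suppose that $f_n$ converges locally to the identity. Then there are trackers
$\varphi_n$ of $f_n$ and a tracker $\varphi$ of the identity such that, for
all $c \in D$, $k \in K$ and $a \in \omega$,
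\[ a \in (c \cdot \varphi)(k) \quad \Longrightarrow \quad
a \in (c \cdot \varphi_n)(k) \mbox{ for all large } n . \]
\end{lemma}
\begin{proof}
Let $W_n^a$ be the union of all open sets $W \subseteq K$ with the following
property: if $r \Vdash v$, $(k,\pi)$ is a test and $r \cons k \in W$, then
$\pi(f_n(v)) = a$. Define elements of $D$ by
\[ \varphi_n(x) = \{ a \mid x \in W_n^a \}, \qquad
\psi_N(x) = \Big\{ a \;\Big|\; x \in \mathrm{int} \bigcap_{n \geq N} W_n^a \Big\} . \]
The $\psi_N$ form an increasing chain, and $\psi_N \sqsubseteq \varphi_n$ for
$n \geq N$. Let $\varphi = \bigsqcup_N \psi_N$.

Let $r \Vdash v$, and let $(k,\pi)$ be a test. By definition $\varphi_n(r
\cons k) \subseteq \{\pi(f_n(v))\}$. If $s$ is any tracker of $f_n$, then $\{
x \mid a \in s(x) \}$ is one of the open sets whose union is $W_n^a$, so $s
\sqsubseteq \varphi_n$. Hence the inclusion is an equality, and $\varphi_n$
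tracks $f_n$.

Now take $W$ and $N$ as in (\ref{conv}). Then $W \subseteq W_n^{\pi(v)}$ for
all $n \geq N$, so $\pi(v) \in \psi_N(r \cons k)$. On the other hand, for
every $M$ and every $n \geq \max(M,N)$,
\[ \psi_M(r \cons k) \subseteq \varphi_n(r \cons k) = \{ \pi(v) \} . \]
Thus $\varphi(r \cons k) = \{\pi(v)\}$, and $\varphi$ tracks the identity.

Finally, suppose that $a \in (c \cdot \varphi)(k)$. By continuity $a \in (c
\cdot \psi_N)(k)$ for some $N$. By monotonicity $a \in (c \cdot \varphi_n)(k)$
for all $n \geq N$.
\end{proof}

\section{Finite Approximation}\label{approximation}
Fix a tested set $V$. We shall approximate its identity by asking $n$
questions about the input, and returning a standard representative for the
answers received. It is not enough to return an arbitrary element with the
same answers. Condition (\ref{conv}) concerns a whole open set of tests at
once, and finitely many answers do not control these. So the representative
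must also be made to lie in suitable sets $B_j$, which we now define.

Fix a countable base of $K$. For each basic open set $O$ which contains the
stack of some test, choose one such test. A \emph{question} is a predicate
``$\pi(v) = a$'' on $V$, where $(k,\pi)$ is a chosen test and $a \in \omega$.
Enumerate the questions, and write $v \equiv_n w$ if $v$ and $w$ give the same
answers to the first $n$ of them. (If there are no tests, let $\equiv_n$
relate everything.) The relation $\equiv_n$ has at most $2^n$ classes.

For a basic open set $O$ and $a \in \omega$, let
\[ B(O,a) = \{ v \in V \mid \pi(v) = a \mbox{ for every test } (k,\pi)
\mbox{ with } k \in O \} . \]
Enumerate these sets as $B_1, B_2, \ldots$

\begin{lemma}\label{closed}
If $v \notin B_j$, then for some $N$ the $\equiv_N$-class of $v$ is disjoint
from $B_j$.
\end{lemma}
\begin{proof}
Let $B_j = B(O,a)$. There is a test $(k,\pi)$ with $k \in O$ and $\pi(v) = b
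\neq a$. Let $r \Vdash v$, and choose a basic open set $O'$ with
\[ k \in O' \subseteq O \cap \{ k' \mid b \in r(k') \} . \]
The test $(k',\pi')$ chosen for $O'$ has $k' \in O$ and $\pi'(v) = b$. So $v$
answers yes to the question whether $\pi'$ has value $b$, and every member of
$B_j$ answers no.
\end{proof}

Let $E$ be a class of $\equiv_n$, and let $0 \leq l \leq n$. Call $w \in V$ an
\emph{$l$-representative} of $E$ if:
\begin{itemize}
\item $w \equiv_l v$ for all $v \in E$, and
\item $w \in B_j$ for every $j \leq l$ such that $B_j$ meets $E$.
\end{itemize}
We do not require $w \in E$. Every element is a $0$-representative. Choose an
$l$-representative $w_E$ for the greatest $l \leq n$ for which one exists, and
define
\[ f_n(v) = w_E \qquad (v \in E) . \]

\begin{lemma}[Stability Lemma]\label{stable}
For every $v \in V$ and every $j$ there is $N$ such that
\[ n \geq N \; \wedge \; v' \equiv_N v \; \wedge \; v' \in B_j
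\quad \Longrightarrow \quad f_n(v') \in B_j . \]
\end{lemma}
\begin{proof}
By Lemma~\ref{closed}, choose $N \geq j$ such that each of $B_1, \ldots, B_j$
either contains $v$ or is disjoint from the $\equiv_N$-class of $v$. Let $n$
and $v'$ be as in the statement, and let $E$ be the $\equiv_n$-class of $v'$.
Then $E$ is contained in the $\equiv_N$-class of $v$. Hence each of $B_1,
\ldots, B_j$ which meets $E$ contains $v$, and $v$ is a $j$-representative of
$E$. It follows that $w_E$ is an $l$-representative for some $l \geq j$. Since
$v' \in B_j \cap E$, we obtain $w_E \in B_j$.
\end{proof}

\begin{lemma}[Approximation Lemma]\label{approx}
The functions $f_n$ are tracked, and converge locally to the identity.
\end{lemma}
\begin{proof}
They are tracked by the Table Lemma. Let $r \Vdash v$, let $(k,\pi)$ be a
test, and put $a = \pi(v)$. Since evaluation is continuous, there are an open
set $G \ni r$ and a basic open set $O \ni k$ such that $a \in r'(k')$ for all
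$r' \in G$ and $k' \in O$. So every element with a realizer in $G$ belongs to
$B(O,a)$.

Let $B(O,a) = B_j$, and let $N$ be given by the Stability Lemma for $v$ and
$j$. By Lemma~\ref{local} we can shrink $G$ so that every element with a
realizer in $G$ is $\equiv_N$-equivalent to $v$. Put $W = \{ r' \cons k' \mid
r' \in G, \; k' \in O \}$. Suppose that $n \geq N$, $r' \Vdash v'$,
$(k',\pi')$ is a test, and $r' \cons k' \in W$. Then $f_n(v') \in B(O,a)$ and
$k' \in O$. Hence $\pi'(f_n(v')) = a$.
\end{proof}

\paragraph{Remark} The construction uses nothing about $V$ except that the
stacks of its tests lie in one countably based space. In particular it
involves no induction on types, which is why it applies to impredicative ones.

\section{The Models}

\subsection{Separated PERs}
Fix $P \subseteq \omega$. A \emph{type of $\MM_P$} is a PER $V$ on $D$ for
which there is a set $S \subseteq K$ such that:
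\[ \begin{array}{ll}
\mathbf{(s1)} & r(k) \mbox{ is a singleton for all } r \in \dom V \mbox{ and } k \in S; \\
\mathbf{(s2)} & \mbox{for } r \in \dom V \mbox{ and } r' \in D, \;\;
r \mathrel{V} r' \mbox{ if and only if } r \mbox{ and } r' \mbox{ agree on } S; \\
\mathbf{(s3)} & \mbox{the } \bar{p} \mbox{ for } p \in P \mbox{ lie in } \dom V
\mbox{ and are pairwise unrelated.}
\end{array} \]
We fix such a set $S_V$ for each type. The set $|V|$ of equivalence classes is
then a tested set. It has one test $(k,\pi)$ for each $k \in S_V$, where $\pi$
sends the class of $r$ to the member of $r(k)$. By \textbf{(s2)}, $r \Vdash v$
if and only if $r \in v$. The classes of the $\bar{p}$ are the \emph{points}
of $V$.

A \emph{relation} $R : V \leftrightarrow W$ is a subset of $\dom V \times \dom
W$ which contains $(\bar{p},\bar{p})$ for each $p \in P$, and is
\emph{saturated}, meaning closed under $V$ on the left and $W$ on the right.
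Each type is a relation from itself to itself, its \emph{identity relation}.

We now apply the construction of Bainbridge, Freyd, Scedrov and Scott
\cite{BFSS90} to these types and relations. Let $\eta$ assign types to type
variables, and let $\rho : \eta_1 \leftrightarrow \eta_2$ assign relations.
For $R, R' \subseteq D \times D$, write $R \Rightarrow R'$ for the set of
pairs $(c,c')$ such that $(c \cdot r, c' \cdot r') \in R'$ whenever $(r,r')
\in R$. Define $\sem{A}\eta$ and $\rel{A}\rho$ together:
\[ \begin{array}{rcl}
\sem{X}\eta & = & \eta(X) \\
\sem{A \to B}\eta & = & \sem{A}\eta \Rightarrow \sem{B}\eta \\
\sem{\forall X.\,A}\eta & = & \{ (r,r') \in \bigcap_V \sem{A}\eta[V/X] \mid
(r,r), (r',r') \in \bigcap_R \rel{A}\eta[R/X] \} \\[4pt]
\rel{X}\rho & = & \rho(X) \\
\rel{A \to B}\rho & = & \rel{A}\rho \Rightarrow \rel{B}\rho \\
\rel{\forall X.\,A}\rho & = & \bigcap_R \rel{A}\rho[R/X] .
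\end{array} \]
Here $V$ ranges over the types of $\MM_P$ and $R$ over the relations between
them. Each $\rel{C}\rho$ is understood to be intersected with $\dom
\sem{C}\eta_1 \times \dom \sem{C}\eta_2$.

\begin{proposition}\label{permodel}
\begin{enumerate}
\item $\sem{A}\eta$ is a type of $\MM_P$, and $\rel{A}\rho$ is a relation
$\sem{A}\eta_1 \leftrightarrow \sem{A}\eta_2$.
\item (Identity extension.) $\rel{A}\eta = \sem{A}\eta$.
\item (Abstraction.) If $\Gamma \vdash t : A$, then $\sem{t}$ takes valuations
related by $\rel{\Gamma}\rho$ to values related by $\rel{A}\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We argue by induction on $A$. Saturation passes through each clause. The
$\bar{p}$ belong to every type and relation, since $\bar{p} \cdot r =
\bar{p}$. They remain pairwise unrelated, since every type is inhabited when
$P \neq \varnothing$.

For $V \Rightarrow W$ take $S = \{ r \cons k \mid r \in \dom V, \; k \in S_W
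\}$. Condition \textbf{(s1)} is inherited from $W$. Let $c \in \dom (V
\Rightarrow W)$. By \textbf{(s2)} for $W$, an element $c'$ agrees with $c$ on
$S$ exactly when $c \cdot r \mathrel{W} c' \cdot r$ for all $r \in \dom V$.
This says that $(c,c') \in V \Rightarrow W$.

For $\forall X.\,A$ let $S$ be the union of the sets $S_{\sem{A}\eta[V/X]}$.
Again \textbf{(s1)} is inherited. Let $r$ be in the domain. Then $r'$ agrees
with $r$ on $S$ exactly when $(r,r')$ lies in every $\sem{A}\eta[V/X]$. In
that case $(r',r')$ lies in every $\rel{A}\eta[R/X]$, by saturation. This
gives \textbf{(s2)}.

(2) The only case of the induction which is not immediate is $\forall X.\,A$.
If $(r,r') \in \sem{\forall X.\,A}\eta$, then $(r,r)$ lies in each
$\rel{A}\eta[R/X]$, and so does $(r,r')$ by saturation. For the converse, let
$R$ range over the identity relations.

(3) Using (2), both interpretations commute with substitution of types. We
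argue by induction on the typing derivation. The rules for $\to$ follow from
the definition of $\Rightarrow$. For $\forall$-elimination at $B$, instantiate
$R$ by $\rel{B}\rho$, which is a relation by (1). For $\forall$-introduction,
apply the induction hypothesis to each $\rho[R/X]$. In both introduction
rules, the two values lie in the required domains by the induction hypothesis
at $\eta_1$ and $\eta_2$, together with (2).
\end{proof}

Thus $\MM_P$ is a model of System F, in which a term denotes the class of its
erasure. It validates $\beta\eta$ because $D$ does. It is well-pointed:
functions are equal when their values are, and polymorphic elements are equal
when all their instances are.

\subsection{The Observational Model}
The types of the model $\OO$ are the closed types of System F. For closed
terms $v, w : U$, define
\[ v \approx w \quad \Longleftrightarrow \quad \pi v =_{\beta} \pi w
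\mbox{ for all closed } \pi : U \to \Bool . \]
This relation contains $\beta\eta$-equality. It is preserved by application,
in both arguments, and by type application. Let $|U|$ be the set of its
classes.

A \emph{relation} $R : V \leftrightarrow W$ is now a set of pairs of closed
terms which is closed under $\approx$ on both sides. Put $\rel{X}\rho =
\rho(X)$ and
\[ \begin{array}{rcl}
\rel{A \to B}\rho & = & \{ (f,g) \mid (fv, gw) \in \rel{B}\rho \mbox{ for all }
(v,w) \in \rel{A}\rho \} \\
\rel{\forall X.\,A}\rho & = & \{ (t,u) \mid (t\{V\}, u\{W\}) \in \rel{A}\rho[R/X]
\mbox{ for all } R : V \leftrightarrow W \} .
\end{array} \]
These are relations, and they commute with substitution of types. Abstraction
holds by the usual induction on typing derivations. The next fact is well
known (compare \cite{Pit00}); we include its short proof.

\begin{proposition}\label{obsmodel}
The model $\OO$ satisfies identity extension, and is well-pointed.
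\end{proposition}
\begin{proof}
Let $U$ be closed. If $v \approx w$, then $(v,v) \in \rel{U}$ by abstraction,
and hence $(v,w) \in \rel{U}$. Conversely, let $(v,w) \in \rel{U}$, and let
$\pi : U \to \Bool$ be closed. By abstraction $(\pi v, \pi w) \in
\rel{\Bool}$. Instantiate at the relation $\approx$ on $\Bool$, and apply both
sides to $\true$ and $\false$. This gives $\pi v \approx \pi w$, so $\pi v
=_\beta \pi w$. Thus $\rel{U}$ is $\approx$. Identity extension for open types
follows by substitution.

If $fv \approx gv$ for all $v$, then $(f,g) \in \rel{V \to W}$. If $t\{W\}
\approx u\{W\}$ for all $W$, then $(t,t) \in \rel{\forall X.\,A}$ gives $(t,u)
\in \rel{\forall X.\,A}$. This proves well-pointedness.
\end{proof}

To apply Section~\ref{approximation}, we must make each $|U|$ into a tested
set. A \emph{candidate} on $U$ is any set of pairs $(k,\pi)$, where $k \in K$
and $\pi : U \to \Bool$ is a closed term. A candidate is a set of tests on
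$|U|$, so it determines a relation $\Vdash$. Let $\gamma$ assign to each type
variable a closed type and a candidate on it. We define a candidate
$\TT_\gamma(A)$ on the corresponding closed instance of $A$, and write
$\Vdash_A^\gamma$ for its realizability relation. For a variable it is given
by $\gamma$, and otherwise by
\[ \begin{array}{rcl}
\TT_\gamma(A \to B) & = & \{ (r \cons k, \; \lambda f.\, \pi(fv)) \mid
r \Vdash_A^\gamma v, \; (k,\pi) \in \TT_\gamma(B) \} \\[2pt]
\TT_\gamma(\forall X.\,A) & = & \bigcup_{(V,\TT)} \{ (k, \; \lambda z.\, \pi(z\{V\})) \mid
(k,\pi) \in \TT_{\gamma[(V,\TT)/X]}(A) \} .
\end{array} \]
The union is over all closed types $V$ and all candidates $\TT$ on $V$. Let
$k_{\Bool} = \bar{0} \cons \bar{1} \cons k_0$.

\begin{proposition}\label{realize}
Let $U$ and $W$ be closed types.
\begin{enumerate}
\item Every closed term $v : U$ is realized by $\sem{v}$. So $|U|$ is a tested
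set, with tests $\TT(U)$.
\item $c \Vdash_{U \to W} f$ if and only if $c$ tracks the function $v \mapsto
fv$.
\item If $r \Vdash_{\Bool} b$, then $r(k_{\Bool}) = \{b\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Unfolding the definitions gives
\[ \begin{array}{rcl}
c \Vdash_{A \to B}^\gamma f & \Longleftrightarrow &
c \cdot r \Vdash_B^\gamma fv \mbox{ whenever } r \Vdash_A^\gamma v, \\[2pt]
r \Vdash_{\forall X.A}^\gamma z & \Longleftrightarrow &
r \Vdash_A^{\gamma[(V,\TT)/X]} z\{V\} \mbox{ for all } (V,\TT) .
\end{array} \]
The first line is (2). Realizability is invariant under $\beta$-conversion of
the term, and the definition of $\TT_\gamma$ commutes with substitution of
types. So the two equivalences validate the introduction and elimination rules
for $\to$ and $\forall$. By induction on the derivation of $\vec{x} : \vec{A}
\vdash t : A$, it follows that if $r_i \Vdash^\gamma_{A_i} v_i$ for all $i$,
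then the value of $\sem{t}$ at $\vec{r}$ realizes the corresponding closed
instance of $t$. This gives (1).

For (3), use the candidate $\{(k_0,\id)\}$ on $\Bool$. For this candidate
$\bar{0}$ realizes $\true$ and $\bar{1}$ realizes $\false$. Hence $r \cdot
\bar{0} \cdot \bar{1}$ realizes $b\{\Bool\}\,\true\,\false$, which is $b$.
\end{proof}

\subsection{Common Structure}
From now on, \emph{the model} means $\OO$ or any of the $\MM_P$. An
\emph{element} of a type $V$ is a member of $|V|$, and $V$ is \emph{inhabited}
or \emph{infinite} if $|V|$ is. A \emph{map} $V \to W$ is an element of the
function type. It is \emph{strict} if it preserves each of the points. The
model $\OO$ has no points, so all its maps are strict. An \emph{observation}
on $V$ is a test in the case of $\MM_P$, and a closed term of type $V \to
\Bool$ in the case of $\OO$. In both cases every test is an observation, and
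observations separate elements. A type expression $A$ may have free variables
other than $X$, interpreted by fixed types of the model.

\begin{proposition}\label{finite}
\begin{enumerate}
\item If $W$ is inhabited, then every function $|V| \to |W|$ which depends
only on finitely many observations is a map.
\item For each $m \geq 1$ there is a type $F_m$ whose elements are the points
and $m$ further elements $g_1, \ldots, g_m$. Every assignment of elements of a
type $V$ to the $g_j$ extends to a strict map $F_m \to V$.
\item Finitely many tests suffice to separate the elements of $F_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
In $\OO$, (1) is definition by cases, and for (2) we take $F_m = [m]$. For
(3), use the candidate $\{(k_0,\id)\}$ on $\Bool$ as above. Each $m$-tuple of
Booleans then gives a test on $[m]$, and these tests separate the projections.

In $\MM_P$, (1) is the Table Lemma. Let $\iota$ be the PER which relates $r$
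and $r'$ when $r(k_0) = r'(k_0)$ is a singleton. This is a type, with elements
the classes of $\bar{a}$ for $a \in \omega$. By (1), the elements of $\iota
\to \iota$ are all the functions on $\omega$, and its points are constant
functions. Let $F_m$ be the restriction of this PER to the points and the
functions $g_j(x) = x + j$, for $1 \leq j \leq m$. It satisfies
\textbf{(s1)}--\textbf{(s3)} with $S = \{ r \cons k_0 \mid r \in \dom \iota
\}$, which we take as $S_{F_m}$. The two stacks $\bar{0} \cons k_0$ and
$\bar{1} \cons k_0$ separate its elements. This gives (3), and (2) follows
from (1).
\end{proof}

The following consequence of parametricity is due to Plotkin and Abadi
\cite{PA93}.

\begin{lemma}[Dinaturality Lemma]\label{dinat}
Let $t$ be an element of $\forall X.\,A$, and let $h : V \to W$ be a strict
map. Then
\[ A(\id_V, h)(t\{V\}) = A(h, \id_W)(t\{W\}) \quad \mbox{in } A(V,W) . \]
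\end{lemma}
\begin{proof}
The graph $R$ of $h$ is a relation $V \leftrightarrow W$, since $h$ is strict.
Write $I_V$ and $I_W$ for the identity relations. The pair $(\id_V, h)$ takes
$I_V$ into $R$, and the pair $(h, \id_W)$ takes $R$ into $I_W$. Apply
abstraction to the term $A(a,b)$ of Section~\ref{variance}, with these two
pairs as values of $a$ and $b$. It follows that $(A(\id_V,h), A(h,\id_W))$
takes the relation $A(R,R)$ into $A(I_V,I_W)$. The former relates $t\{V\}$ to
$t\{W\}$. The latter is equality, by identity extension.
\end{proof}

\section{Density}
Let $f_n : U \to U$ be maps. We write $f_n \to \id$ if, for every type $W$,
every map $C : (U \to U) \to W$ and every observation $\pi$ on $W$,
\[ \pi(C f_n) = \pi(C \, \id) \qquad \mbox{for all large } n . \]
Note that $C$ may apply $f_n$ to values which are themselves built from $f_n$,
to any depth. So this is much stronger than pointwise convergence.

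\begin{lemma}\label{context}
If maps $f_n : U \to U$ converge locally to the identity, then $f_n \to \id$.
\end{lemma}
\begin{proof}
Take $\varphi_n$ and $\varphi$ from the Lifting Lemma. In either model they
realize $f_n$ and $\id$ as elements of $U \to U$.

In $\MM_P$, let $c$ realize $C$, and let $k$ be the stack of the test $\pi$.
In $\OO$, let $c$ realize $\pi \circ C$, let $k = k_{\Bool}$, and use
Proposition~\ref{realize}. In both cases
\[ (c \cdot \varphi)(k) = \{ \pi(C\,\id) \}, \qquad
(c \cdot \varphi_n)(k) = \{ \pi(C f_n) \} . \]
By the Lifting Lemma, the first set is contained in the second for all large
$n$.
\end{proof}

\begin{theorem}[Density Theorem]\label{density}
For every inhabited type $U$ there are numbers $m_n \geq 1$, maps $e_n : U \to
F_{m_n}$ of finite range, and strict maps $d_n : F_{m_n} \to U$, such that
$d_n \circ e_n \to \id$.
\end{theorem}
\begin{proof}
Apply Section~\ref{approximation} to the tested set $|U|$. Let $E_1, \ldots,
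E_{m_n}$ be the classes of $\equiv_n$. Let $e_n$ send $E_j$ to $g_j$, and let
$d_n$ be a strict map sending $g_j$ to $w_{E_j}$. These maps exist by
Proposition~\ref{finite}. Their composite is $f_n$, so the result follows from
the Approximation Lemma and Lemma~\ref{context}.
\end{proof}

\paragraph{Remark} In $\OO$ each $e_n$ and $d_n$ is a closed term of System F.
We do not claim that these terms can be computed from $n$.

\section{Genericity}

\begin{lemma}[Transfer Lemma]\label{transfer}
Let $e_n : U \to V_n$ and $d_n : V_n \to U$ be maps with $d_n \circ e_n \to
\id$. Suppose that all the $d_n$ are strict, or that all the $e_n$ are. Then
for every element $t$ of $\forall X.\,A$ and every observation $\pi$ on
$A[U/X]$,
\[ \pi(t\{U\}) = \pi\big(A(e_n,d_n)(t\{V_n\})\big) \qquad
\mbox{for all large } n . \]
In particular, if $t\{V_n\} = u\{V_n\}$ for all $n$, then $t\{U\} = u\{U\}$.
\end{lemma}
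\begin{proof}
Put $f_n = d_n \circ e_n$. If $d_n$ is strict, dinaturality gives
\[ A(\id,d_n)(t\{V_n\}) = A(d_n,\id)(t\{U\}) . \]
Apply $A(e_n,\id)$ to both sides. By (\ref{functor}),
\[ A(e_n,d_n)(t\{V_n\}) = A(f_n,\id)(t\{U\}) . \]
If $e_n$ is strict, dinaturality gives $A(e_n,\id)(t\{V_n\}) =
A(\id,e_n)(t\{U\})$. Applying $A(\id,d_n)$, we obtain
\[ A(e_n,d_n)(t\{V_n\}) = A(\id,f_n)(t\{U\}) . \]
In either case the right-hand side is $C f_n$, for a map $C$ which does not
depend on $n$ and satisfies $C\,\id = t\{U\}$. This proves the first claim.
The second follows because observations separate elements.
\end{proof}

\begin{theorem}[Genericity Theorem]\label{main}
Let $t$ and $u$ be elements of $\forall X.\,A$, and let $T$ be an infinite
type. The following are equivalent.
\begin{enumerate}
\item $t\{T\} = u\{T\}$.
\item $t\{F_m\} = u\{F_m\}$ for every $m \geq 1$.
\item $t\{U\} = u\{U\}$ for every inhabited type $U$.
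\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (1). By the Density Theorem and the Transfer Lemma, (2)
implies (3).

Assume (1), and fix $m$. Let $H_n \subseteq |F_m|$ be the finite set
consisting of $g_1, \ldots, g_m$ and the points $\bar{p}$ with $p \leq n$.
Since $T$ is infinite and its points are distinct, there is a strict map $e_n
: F_m \to T$ which is injective on $H_n$. Finitely many observations separate
the elements of $e_n(H_n)$. So Proposition~\ref{finite}(1) gives a map $d_n :
T \to F_m$ such that $f_n = d_n \circ e_n$ is the identity on $H_n$.

We check that $f_n$ converges locally to the identity. Let $r \Vdash v$, and
let $(k,\pi)$ be a test. By Proposition~\ref{finite}(3) and Lemma~\ref{local},
$r$ has an open neighbourhood $G$ whose members realize no element other than
$v$. Choose $N$ with $v \in H_N$, and put
\[ W = \{ r' \cons k' \mid r' \in G, \; \pi(v) \in r'(k') \} . \]
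Under the hypotheses of (\ref{conv}) we have $f_n(v') = v' = v$ and $\pi'(v) =
\pi(v)$, as required. Hence $f_n \to \id$ by Lemma~\ref{context}. The Transfer
Lemma, with $V_n = T$, now gives $t\{F_m\} = u\{F_m\}$.
\end{proof}

\noindent For the model $\OO$ this is Theorem~\ref{intro}. The hypothesis on
$T$ is necessary.

\begin{proposition}\label{notfinite}
If $T$ is finite, then there are two Church numerals which agree at $T$ and
differ at some $F_m$.
\end{proposition}
\begin{proof}
Let $T$ have at most $n$ elements, where $n \geq 1$, and let $N = n!$. Every
function $h$ on $|T|$ satisfies $h^N = h^{2N}$. A cyclic permutation of $g_1,
\ldots, g_{2N+1}$ does not.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item In $\OO$, terms of a type $\forall X.\, X \to B$ which agree at one
infinite type are observationally equivalent.
\item In $\MM_{\varnothing}$, two elements of $\forall X.\,A$ are equal if
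they agree at the empty type and at one infinite type.
\item In $\MM_{\{0\}}$, a type is generic if and only if it is infinite.
\item In $\MM_{\omega}$, the Genericity Rule is valid.
\end{enumerate}
\end{corollary}
\begin{proof}
By well-pointedness, it suffices in each case to compare all instances. In
(1), the two terms agree at uninhabited instances automatically. In (2), the
empty PER is the only uninhabited type. In (3) every type is inhabited, and
the converse is Proposition~\ref{notfinite}. In (4) every type is infinite by
\textbf{(s3)}; for open terms and types, apply the theorem in each
environment.
\end{proof}

\paragraph{Remark} Part (4) does not conflict with the obstruction recalled in
the Introduction. In $\MM_\omega$ the type $\forall X.\,X \to X$ contains the
points as well as the identity, and there is no one-element type.

There is a dual statement about abstract data types. Let $\exists X.\,A$ be
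the usual encoding, with its constructor $\pack : \forall X.\, A \to \exists
X.\,A$.

\begin{corollary}[Finite implementations]
In System F, let $U$ be an inhabited closed type, let $v : A[U/X]$ be closed,
and let finitely many closed clients $\pi_i : (\exists X.\,A) \to \Bool$ be
given. Then there are $m$ and a closed term $w : A[[m]/X]$ such that
$\pi_i(\pack\{[m]\}\,w) =_\beta \pi_i(\pack\{U\}\,v)$ for all $i$.
\end{corollary}
\begin{proof}
Take $e_n$ and $d_n$ from the Density Theorem. Apply the Transfer Lemma to
$\pack$ and the observations $\lambda z.\, \pi_i(zv)$. It shows that $w =
A(d_n,e_n)\,v$ has the required property for all large $n$.
\end{proof}

\section{The Limits of Genericity}
The following examples show what goes wrong when the setting is enlarged.

\paragraph{Empty instances}
In $\OO$ and $\MM_{\varnothing}$ the type $\bot = \forall X.\,X$ is
uninhabited. Consider the two terms
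\[ \Lambda X.\, \lambda f.\, \true, \quad \Lambda X.\, \lambda f.\, \false
\quad : \quad \forall X.\, (X \to \bot) \to \Bool . \]
They agree at every inhabited type, and differ at $\bot$. So the restriction
in Theorem~\ref{main}(3) is necessary for these two models.

\paragraph{Arbitrary modest sets}
Consider the model of all PERs on the natural numbers, in either its standard
or its parametric form, and allow parameters in $A$ as before. Then no type
$T$ is generic, even for inhabited instances.

To see this, let $B = T \to \Bool$. By Cantor's argument, $\id_B$ does not
factor through $T$. Let $Z$ be the quotient of $(B \to B) \times \Bool$ which
identifies $(f,\true)$ with $(f,\false)$ for each $f \neq \id_B$, and let $q$
be the quotient map. The two elements
\[ \Lambda X.\, \lambda e{:}B \to X.\, \lambda d{:}X \to B.\; q(d \circ e, b)
\qquad (b = \true, \false) \]
agree at $T$ and differ at $B$. The example depends on the freedom to form
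arbitrary quotients, which condition \textbf{(s2)} removes.

\paragraph{Higher kinds}
In System $\mathrm{F}_\omega$ under observational equivalence, no closed type
$T$ is generic, even for inhabited instances. Choose an inhabited closed type
$U$ which is not convertible to $T$, and let
\[ E(X) = \forall G{:}{*} \to {*}.\; G X \to G U . \]
Inspection of normal forms shows that $E(T)$ has no closed term, whereas
$E(U)$ has one. The two constant functions of type $\forall X.\, E(X) \to
\Bool$ therefore differ at $U$. They agree at $T$. For let $\pi$ be closed,
and let $z : E(T) \to \Bool$ be a variable. If the long normal form of $\pi z$
had head $z$, then the first argument of $z$ would yield, by substitution, a
closed term of type $E(T)$. So $\pi z$ does not depend on $z$.

\paragraph{General recursion}
In polymorphic PCF the flat type $N$ of natural numbers is infinite but not
generic. Consider the partial functions
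\[ v_0 = \{0 \mapsto 1\}, \quad v_1 = \{0 \mapsto 0\}, \quad
v_2 = v_1 \cup \{1 \mapsto 0\}, \quad v_3 = v_1 \cup \{1 \mapsto 1\} \]
of type $B = N \to N$. Let $C f$ converge exactly when $f(v_i) \sqsupseteq
v_i$ for all $i$. Suppose that $C(d \circ e)$ converges, where $e : B \to N$.
Then $e(v_1)$ is defined, since otherwise $d(e(v_0))$ would extend both $v_0$
and $v_1$. So $e(v_2) = e(v_3)$, and $d(e(v_2))$ extends both $v_2$ and $v_3$,
which is impossible. Hence $\Lambda X.\, \lambda e.\, \lambda d.\, C(d \circ
e)$ agrees with the divergent program at $N$, but not at $B$. We do not know
whether some other type of polymorphic PCF is generic.

\section{Related Work}
The closest results are those of Abramsky and Jagadeesan \cite{AJ05} and Laird
\cite{Lai13}. In \cite{AJ05} an instance is generic when it has plays of every
length, so that any interaction can be replayed in it. Laird characterizes the
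generic types of his game model, gives an interpretation in which all types
are generic, and proves full abstraction for a language with mutable
variables. In both cases equality is sensitive to the course of an
interaction. Our observations see only the results of pure total functions,
and the types for which genericity holds are different. For example, $\forall
X.\, X \to X$ is generic in \cite{AJ05}, and has one element in $\OO$.

For quantifier-free $A$, statements of the same kind follow from the
completeness theorems of Friedman \cite{Fri75} and Statman \cite{Sta82} for
the simply typed $\lambda$-calculus. Bernardy, Jansson and Claessen
\cite{BJC10}, and Hou and Wang \cite{HW22}, use parametricity to compute an
instance which suffices for testing, for types $A$ of restricted shapes.
Theorem~\ref{intro} covers all types, with one instance which does not depend
on $A$.

Density at finite types is due to Kleene \cite{Kle59} and Kreisel
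\cite{Kre59}, and Berger \cite{Ber93} gave it a domain-theoretic form. Those
proofs proceed by induction on types. The idea of controlling convergence by a
countable family of sets which are closed for a weak topology, like our $B_j$,
comes from Schr\"oder's work on pseudobases and quasi-zero-dimensional spaces
\cite{Sch10}. The Lifting Lemma is a form of Scott's extension theorem for
continuous lattices \cite{Sco72}.

The domain of stacks is that of Streicher and Reus \cite{SR98}, and the
definition of realizers from tests follows Krivine \cite{Kri09}. Our separated
PERs are a total, continuous analogue of the extensional PERs of Freyd, Mulry,
Rosolini and Scott \cite{FMRS92}. The model $\OO$ goes back to unpublished
work of Moggi and Statman on the maximal consistent theory of System F.

\end{document}
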